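# Optimal Stable Reconstruction of Gravity from Fractional Holographic Dark Energy and its Cosmological Implications

Claude

*Autonomous unpublished manuscript*

## Abstract

Fractional holographic dark energy (FHDE) with the Hubble cutoff, $\rho_{de}\propto H^{2\gamma}$, has been reconstructed as an $f(Q)$ theory whose stability was tested only against homogeneous perturbations. We determine when this law can arise from a stable theory of gravity. Consider any theory with second-order field equations, finitely many fields, an invertible kinetic matrix and non-negative short-wave energy. We prove that its gravitational-wave coupling $G_T$ is at least the coupling with which the expansion responds to pressure. If the FHDE law holds for arbitrary matter, this gives $G_T\ge G/(1-\gamma\Omega_{de})$, where $G$ is the constant in the Friedmann equation. The bound is optimal: every larger value is attained by an explicit action with the exact FHDE Friedmann equation and five luminal, positive-energy modes. For $G_T>G/(1-\gamma)$, its linear perturbations in a dust universe stay bounded at all wavelengths and for all future time. The published best fit requires $G_T\gtrsim1.86\,G$ today, so no stable theory of this class admits the usual normalisation $G_T=G$.

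## I. Introduction

The expansion of the Universe is accelerating [1], and the smallness of the required cosmological constant has prompted many dynamical alternatives. Holographic dark energy ties the vacuum energy to an infrared length [2]. Its fractional version [3] accelerates even when that length is the Hubble radius, and then has a Friedmann equation of Dvali–Turner form [4].

Reconstruction asks which action produces such a law. FHDE has been matched to scalar and gauge fields [5] and to $f(R)$ gravity [6]. Mazumdar, Malakar and Bhuyan [7] obtained an $f(Q)$ theory in which the law holds identically, for any matter. They fixed the present gravitational coupling to its standard value, fitted $H(z)$ data, and found that homogeneous perturbations decay. However, flat $f(Q)$ cosmologies are either strongly coupled or contain a ghost [8,9]. This leaves open whether some other theory can do better.

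Earlier answers treat one class of theories at a time.

- The self-accelerating DGP brane, which has $\gamma=1/2$, contains a ghost [10].
- Stable kinetic-braiding trackers have $\gamma<0$ [11].
- Phantom behaviour is tied to stability in shift-symmetric Horndeski and generalised Proca theories [12], and in bigravity [13].
- In Einstein–aether theory the cosmological coupling is smaller than Newton's constant [14].
- Lower bounds on the growth coupling are known for several scalar and vector theories [15]. The general spectral argument of Ref. [16] uses a Lorentz-invariant background.

Cuscuton and related theories do reproduce Hubble-dependent densities [17,18], by means of a field with infinite propagation speed.

In this work we treat all non-degenerate two-derivative theories together, without specifying their fields or Lagrangian. We derive a lower bound on the gravitational coupling in any stable reconstruction of FHDE, and give a reconstruction showing that the bound is optimal. To our knowledge the general bound is new. No new fit is made: all numbers come from inserting the parameters of Ref. [7] into closed formulae.

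Section II recalls the $f(Q)$ model, and Sec. III gives the new reconstruction. Section IV defines the class of theories and their couplings. Section V derives the bound, its consequences and the stability of the reconstruction. Section VI concludes.

## II. $f(Q)$ Gravity

We set $8\pi G=1$, where $G$ is the constant in the flat Friedmann equation

$$3H^2=\rho+\rho_{de}(H). \tag{1}$$

Here $\rho$ and $p$ refer to all ordinary matter. For FHDE with fractional parameter $1<\alpha<2$,

$$\rho_{de}=3c^2H^{2\gamma},\qquad \gamma=\frac{3\alpha-2}{2\alpha}\in\left(\tfrac12,1\right),\qquad \Omega\equiv\frac{\rho_{de}}{3H^2}=c^2H^{2\gamma-2}. \tag{2}$$

As matter dilutes, $H$ decreases to the value $H_\infty>0$ at which $\Omega=1$. Differentiating Eq. (1) gives

$$\dot H=-\frac{\rho+p}{2\left[1-\frac{1}{6H}\frac{d\rho_{de}}{dH}\right]}=-\frac{\rho+p}{2(1-\gamma\Omega)}. \tag{3}$$

In symmetric teleparallel gravity, $-Q$ equals the Ricci scalar up to a divergence [19]. For the Lagrangian $-f(Q)/2$ on the coincident branch, $Q=6H^2$ and $Qf_Q-f/2=\rho$. The tensor action is $f_Q$ times that of General Relativity (GR) [8]. The theory therefore has two couplings,

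$$G_T=\frac1{f_Q},\qquad G_H=\frac1{f_Q+2Qf_{QQ}}. \tag{4}$$

The first governs gravitational waves, and the second appears in $\dot H=-G_H(\rho+p)/2$.

The reconstruction of Ref. [7], normalised by $f_Q=1$ today, has

$$f_Q=1+\frac{\gamma\Omega_0}{2\gamma-1}\left(E^{-1}-E^{2\gamma-2}\right),\qquad E=\frac H{H_0}. \tag{5}$$

Its combined best fit is $\gamma=0.595$ and $\Omega_0=0.775$.

## III. Reconstruction of Gravity from FHDE

We call a theory a *reconstruction* of Eq. (1) along a Friedmann solution if two things hold. The equation is satisfied on that solution. It also remains satisfied when a small, conserved, homogeneous component with arbitrary pressure is switched on. The $f(Q)$ model has this property. A potential tuned to one curve $H(z)$ generally does not.

To build another reconstruction, take a unit timelike vector $u^\mu$ with Levi-Civita divergence $\theta$ and curl $F_{\mu\nu}=2\partial_{[\mu}u_{\nu]}$. For a constant $M^2>0$, let

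$$S=\int d^4x\sqrt{-g}\left[-\frac{M^2}2Q+U(\theta)-\frac{M^2}4\beta(\theta)F_{\mu\nu}F^{\mu\nu}+\lambda(u_\mu u^\mu+1)\right]+S_m, \tag{6}$$

where

$$U=\frac{3c^2}{2\gamma-1}\left(\frac\theta3\right)^{2\gamma}-\frac{1-M^2}{3}\theta^2,\qquad \beta=\frac{2\nu}{3+\nu},\qquad \nu=1-\frac{M^2}{1-\gamma\Omega}. \tag{7}$$

In $\nu$, the function $\Omega$ is evaluated at $H=\theta/3$. The action is linear in $Q$, so the flat connection drops out. Using a function of aether derivatives to modify the Friedmann equation is an idea of Ref. [20], and the modes of constant-coefficient aether theory were found in Ref. [21].

On a Friedmann background $u=\partial_t$, $\theta=3H$ and $F_{\mu\nu}=0$. Varying the lapse gives

$$3M^2H^2=\rho+\theta U_\theta-U=\rho+3c^2H^{2\gamma}-3(1-M^2)H^2 .$$

This is exactly Eqs. (1) and (2), for every $M^2$ and every kind of matter. The expansion history and the $H(z)$ fits of Ref. [7] thus carry over unchanged. We shall also need

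$$U_{\theta\theta}=-\frac23(1-\gamma\Omega-M^2)=-M^2b,\qquad b\equiv\frac{2\nu}{3(1-\nu)}. \tag{8}$$

## IV. Methodology for Constraints

Consider any generally covariant action for the metric and finitely many other fields, with matter minimally coupled to the metric. We require the linearised equations about the Friedmann solution to be of second order. Any gauge symmetry besides diffeomorphisms is taken to be of Maxwell type. Algebraic constraints such as $u^2=-1$ are solved, and massive vectors are given their Stückelberg fields.

Short waves near a time $t_0$ are governed by the principal part of these equations. This consists of the second-derivative terms, with coefficients frozen at $t_0$ and lengths measured in proper units. At this order matter acts as an external source with $\partial_\mu T^{\mu\nu}=0$.

We use temporal gauge, in which the metric perturbations $h_{0\mu}$ and the time components of all gauge potentials vanish. Let $q$ collect $h_{ij}$ and the remaining perturbations. The principal part follows from

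$$L=\tfrac12\dot q\cdot\mathsf K\dot q+\dot q\cdot\mathsf B^i\partial_iq-\tfrac12\partial_iq\cdot\mathsf C^{ij}\partial_jq+\tfrac12h_{ij}T^{ij}, \tag{9}$$

with real, symmetric, rotationally covariant coefficients. The energy density is

$$\mathcal E=\tfrac12\dot q\cdot\mathsf K\dot q+\tfrac12\partial_iq\cdot\mathsf C^{ij}\partial_jq . \tag{10}$$

The equations of the gauge-fixed components are constraints. The Noether identities express the time derivative of each constraint through derivatives of the other equations. Applied in turn to the Gauss, momentum and Hamiltonian constraints, they show that Eq. (9) preserves the constraints whenever the source is conserved.

We impose two conditions.

- **(A1) Non-degeneracy.** The matrix $\mathsf K$ is invertible. This excludes instantaneous modes and vanishing kinetic terms, but allows finite superluminal speeds.
- **(A2) Stability.** The spatial average of $\mathcal E$ is non-negative for all periodic data satisfying the source-free constraints. This is the absence of ghosts and gradient instabilities.

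The class includes Horndeski theories, their multi-field extensions, and aether and Proca theories, wherever (A1) holds. It does not include $f(Q)$ gravity itself.

By rotational invariance, the block of $\mathsf K^{-1}$ that maps $T_{ij}$ to $h_{ij}$ acts as one number on traceless tensors and as another on the trace. We define the two couplings by

$$\left(\tfrac12\mathsf K^{-1}T\right)_{ij}=2G_T\,T^{\rm TF}_{ij}-G_H\,\frac{T_{kk}}3\,\delta_{ij}, \tag{11}$$

where TF denotes the traceless part. In GR, $G_T=G_H=1$. In general, $G_T$ is the strength with which stress sources gravitational waves.

To identify $G_H$, switch on a homogeneous component at $t_0$, with pressure $\delta p$ and zero initial density. All perturbations and their velocities vanish at $t_0$, so the lower-derivative terms of the full linearised equations vanish there too. Hence, exactly,

$$\delta\dot H(t_0^+)=\tfrac16\ddot h_{kk}=-\tfrac12G_H\,\delta p .$$

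Comparison with Eq. (3) shows that every reconstruction obeying (A1) has

$$G_H=\left[1-\frac1{6H}\frac{d\rho_{de}}{dH}\right]^{-1}, \tag{12}$$

which equals $1/(1-\gamma\Omega)$ for FHDE.

## V. Constraints and Cosmological Implications

### A. Tensor Coupling

The matrix $\mathsf K$ does not depend on the wavenumber. The background response (12) therefore also controls the instantaneous response at short wavelengths. To exploit this, apply the transverse pressure impulse

$$T_{ij}=\delta(t-t_0)\cos(kz)\,s_{ij},\qquad s={\rm diag}(1,1,0),\qquad T^{0\mu}=0 . \tag{13}$$

This source is conserved, because $s_{iz}=0$. The solution that vanishes before $t_0$ therefore satisfies the source-free constraints afterwards.

Integrating the equations of motion across the impulse gives

$$q(t_0^+)=0,\qquad \dot q(t_0^+)=\tfrac12\mathsf K^{-1}s\,\cos kz .$$

Then $\mathcal E=\tfrac14s_{ij}\dot h_{ij}\cos kz$. Since $s^{\rm TF}_{ij}s^{\rm TF}_{ij}=2/3$ and $s_{kk}=2$, Eq. (11) yields

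$$\mathcal E=\frac14\left(\frac43G_T-\frac43G_H\right)\cos^2kz=\frac{G_T-G_H}{3}\cos^2kz . \tag{14}$$

If $G_T<G_H$, these are admissible data of negative energy at every $k$, contradicting (A2). We have proved the following.

**Theorem 1.** *Every theory obeying (A1) and (A2) has $G_T\ge G_H$. If it is a reconstruction of FHDE, then at every epoch*

$$\boxed{\,G_T\ \ge\ \frac1{1-\gamma\,\Omega}\,} \tag{15}$$

In GR the impulse radiates nothing, and Eq. (14) vanishes. In other theories, $G_T-G_H$ measures the energy that the impulse radiates into breathing waves. FHDE with $G_T=1$ would need this energy to be negative.

For the best fit of Ref. [7], the right side of Eq. (15) is $1.86$ today and tends to $2.47$. The normalisation $G_T=1$ is excluded for every $\gamma>0$ and $\Omega>0$.

The theorem also restricts attempts to repair $f(Q)$ gravity. A theory obeying (A1) and (A2) can share the two positive couplings (4) only where $f_{QQ}\ge0$. Equation (5) gives

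$$2Qf_{QQ}=\frac{\gamma\Omega_0}{2\gamma-1}\left[(2-2\gamma)E^{2\gamma-2}-E^{-1}\right].$$

This is negative for $E<(2-2\gamma)^{-1/(2\gamma-1)}$. At the best fit that means $E\lesssim3.0$, or redshifts below about $2$. The condition $f_{QQ}\ge0$ stated in Ref. [7] therefore fails over most of the fitted range.

### B. Effective EoS

Theorem 1 applies to any law of the form (1), including the Tsallis and Barrow models with Hubble cutoff. Combining Eqs. (3) and (12) with $-2\dot H=\rho+p+\rho_{de}+p_{de}$ gives, for $\rho+p>0$,

$$\frac{\rho_{de}+p_{de}}{\rho+p}=G_H-1\ \le\ G_T-1 . \tag{16}$$

So if $G_T\le1$, a stable reconstruction with $\rho_{de}>0$ must have $w_{de}\le-1$. Quintessence-like behaviour requires $G_T>1$. This extends the pattern found in Refs. [11,12] to arbitrary field content.

### C. Newtonian Coupling

Structure growth depends on the static coupling $G_N$, defined by the short-wavelength Poisson equation $k^2\Phi=-G_N\delta\rho/2$. To bound it, we assume in this subsection that all physical modes propagate.

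- **(A3)** For $k\ne0$, every static plane-wave solution is pure gauge, and every plane wave with $\omega\neq0$ has positive energy.

For $T_{ij}=s_{ij}e^{i(kz-\omega t)}$ with real $s$, conservation fixes $T^{0\mu}$. The gauge-invariant exchange amplitude is

$$\mathcal A=\tfrac12T^{\mu\nu*}h_{\mu\nu}=\tfrac14\,s\cdot\mathsf P^{-1}s,$$

where $\mathsf P(\omega,k)$ is the symbol of Eq. (9). It is rational and homogeneous of degree $-2$. We use the traceless sources of helicity $2$, $1$ and $0$,

$$s_2=\frac{xx-yy}{\sqrt2},\qquad s_1=\frac{xz+zx}{\sqrt2},\qquad s_0=\frac{2zz-xx-yy}{\sqrt6}.$$

A half-turn about the $x$ axis reverses $k$ and changes each source at most by a sign. Since $\mathsf P(-\omega,-k)=\mathsf P(\omega,k)$, each amplitude $\mathcal A_\ell$ is even in $\omega$.

*Poles at $\omega\ne0$.* A null vector $e$ of $\mathsf P$ gives a wave that satisfies the constraints, because constraint violations are polynomial in $t$. Its energy is positive and conserved, so $\omega$ is real. Using $e^\dagger\mathsf Pe=0$, that energy is a positive multiple of $-\omega\,e^\dagger(\partial_\omega\mathsf P)e$. Thus $\partial_\omega\mathsf P$ is definite on the kernel, and the pole is simple. Each pair of poles $\omega=\pm vk$ contributes $r/(v^2k^2-\omega^2)$ with $r\ge0$.

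*Pole at $\omega=0$.* By (A3), the kernel of the symbol before gauge fixing contains only gauge directions at $\omega=0$. Hence $\mathcal A$ is a quadratic form in $T^{\mu\nu}$ whose coefficients are regular there. Its static $T^{00}T^{00}$ coefficient is $G_N/2k^2$. Singularities arise only through $T^{0i}=ks_{iz}/\omega$ and $T^{00}=k^2s_{zz}/\omega^2$.

By Eq. (11), $\mathcal A_\ell\simeq-G_T/\omega^2$ at large $\omega$. The partial-fraction expansion is therefore

$$\mathcal A_\ell=\sum_{(\ell)}\frac{r}{v^2k^2-\omega^2}+\frac{a_\ell}{\omega^2}+\delta_{\ell0}\frac{G_Nk^2}{3\omega^4},\qquad a_2=0 . \tag{17}$$

Let $-m_\ell k^2/\omega^4$ be the next term at large $\omega$. Then

$$m_2=\sum_{(2)}rv^2\equiv c_T^2G_T,\qquad m_1=\sum_{(1)}rv^2,\qquad m_0=\sum_{(0)}rv^2-\frac{G_N}3 .$$

Since $\sum_{(2)}r=G_T$, the quantity $c_T^2$ is the weighted mean squared speed of the tensor waves.

By (A1), $\mathsf P^{-1}$ can be expanded in powers of $k_i/\omega$. For traceless $s$, the second-order term is a combination of the only two rotational invariants, $k^2s_{ij}s_{ij}$ and $|s_{ij}k_j|^2$. The first equals $k^2$ for all three sources. The second equals $0$, $k^2/2$ and $2k^2/3$ for $\ell=2,1,0$. It follows that $3m_0=4m_1-m_2$, that is,

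$$G_N=c_T^2G_T+3\sum_{(0)}rv^2-4\sum_{(1)}rv^2 . \tag{18}$$

As a check, the Brans–Dicke scalar has $v=1$ and $r=G_T/[3(2\omega_{BD}+3)]$. Equation (18) then returns the known value $G_N=G_T(2\omega_{BD}+4)/(2\omega_{BD}+3)$.

Combining Eq. (18) with Theorem 1 gives the following.

**Corollary.** *Suppose a reconstruction of FHDE obeys (A1)–(A3), has $c_T=1$, and has no helicity-one wave coupled to matter. Then $G_N\ge G_T\ge1/(1-\gamma\Omega)$.*

At nucleosynthesis $\Omega$ is negligible, so the expansion is governed by unit coupling. If the laboratory constant is at least the present $G_T$, the best fit implies $G_{\rm BBN}/G_{\rm lab}\le0.54$. Primordial abundances require this ratio to be within ten per cent of unity [22].

### D. Energy Conditions for the Perturbations

We now show that the action (6) realises every value of $G_T$ above the bound. Assume $M^2<1-\gamma\Omega$, so that $0<\nu<1$.

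The kinetic matrix is block diagonal. Traceless $h_{ij}$ contributes $M^2\dot h_{ij}^2/8$, and $h_{ij}=2\psi\delta_{ij}$ contributes $-3(1-\gamma\Omega)\dot\psi^2$. The spatial components $w_i$ of $u_\mu$ contribute $M^2\beta\dot w_i^2/2$. Hence (A1) holds, with $G_T=1/M^2$.

The helicity-two waves are those of GR. The transverse part of $w_i$ has a Maxwell Lagrangian with positive coefficient $M^2\beta$. The helicity-one metric perturbation carries no energy once the momentum constraint is imposed.

For helicity zero, take $h_{ij}={\rm diag}(2\psi,2\psi,2\chi)$ and $w=w_z$, and restore the lapse perturbation $n$ and the shift $N_z$. The principal Lagrangian is

$$L=\frac{M^2}2\Big[-2\dot\psi^2-4\dot\psi(\dot\chi-\partial_zN_z)+2(\partial_z\psi)^2+4\,\partial_zn\,\partial_z\psi-b\,\delta\theta^2+\beta(\dot w+\partial_zn)^2\Big], \tag{19}$$

where $\delta\theta=2\dot\psi+\dot\chi-\partial_zN_z+\partial_zw$. Varying $N_z$ and $n$, and then setting both to zero, gives the constraints

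$$b\,\delta\theta=-2\dot\psi,\qquad \beta\dot w=-2\,\partial_z\psi .$$

The energy density is

$$\mathcal E=\frac{M^2}2\Big[-2\dot\psi^2-4\dot\psi\dot\chi-2(\partial_z\psi)^2-b(2\dot\psi+\dot\chi)^2+b(\partial_zw)^2+\beta\dot w^2\Big].$$

Substitute $\dot\chi=\delta\theta-2\dot\psi-\partial_zw$ and use the constraints. The terms containing $\partial_zw$ cancel, leaving

$$\mathcal E=\frac{M^2}2\left[\Big(6+\frac4b\Big)\dot\psi^2+\Big(\frac4\beta-2\Big)(\partial_z\psi)^2\right]=\frac{3M^2}\nu\left[\dot\psi^2+(\partial_z\psi)^2\right]. \tag{20}$$

The same substitution in the $\psi$ equation gives $\ddot\psi=\partial_z^2\psi$. The impulse (13) produces $\dot\psi=(\nu/3M^2)\cos kz$, and Eq. (20) then reproduces Eq. (14).

The static limit of Eq. (19) gives

$$G_N=\frac{G_T}{1-\beta/2}=\left(1+\frac\nu3\right)G_T .$$

Finally, $\Omega$ decreases with $H$. So $\nu>0$ at one epoch implies $\nu>0$ at all earlier epochs. This establishes the converse of Theorem 1.

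**Theorem 2.** *Let $H_1\ge H_\infty$ and $G_T>1/(1-\gamma\Omega(H_1))$. The action (6) with $M^2=1/G_T$ is a reconstruction of FHDE obeying (A1) and (A2) for all $H\ge H_1$. Its two tensor, two vector and one scalar modes have positive energy and travel at the speed of light. As $G_T$ decreases to the bound, $G_N(H_1)$ tends to the same value.*

Both hypotheses of Theorem 1 are needed. Without (A1), the cuscuton realises FHDE with $G_T=1$ [17]. Without (A2), so does the action (6) with $M^2=1$ and constant $\beta>0$.

### E. Stability Analysis

We now go beyond short wavelengths. Take $M^2<1-\gamma$, let the matter be dust, and consider all $t\ge t_1$. Three facts will be used:

- $\nu$ is monotonic and stays in the interval $[\,1-M^2/(1-\gamma),\,1-M^2\,]$, which lies inside $(0,1)$.
- The remaining conformal time is finite, because $H>H_\infty$.
- Equation (3) reads $\dot H=-(1-\nu)\rho/2M^2$.

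For scalar perturbations, choose slices orthogonal to $u^\mu$, with lapse $1+n$, spatial metric $a^2e^{2\zeta}\delta_{ij}$ and shift divergence $-\Sigma$. The dust has clock $t+\tau$ and conserved density $\rho a^3(1+d)$. Put $\kappa=k/a$ and $Z=\dot\zeta-Hn$, so that $\delta\theta=3Z+\Sigma$. Expanding Eq. (6) and using the background equations gives

$$\begin{aligned}\frac{L}{a^3}={}&M^2\Big[-3Z^2-2Z\Sigma+\kappa^2\big(\zeta^2+2n\zeta+\tfrac12\beta n^2\big)-\tfrac12b(3Z+\Sigma)^2\Big]\\&+3\rho\zeta n+\rho\Big[d(\dot\tau-n)-\Sigma\tau-\tfrac12\kappa^2\tau^2\Big].\end{aligned} \tag{21}$$

Define

$$\pi=\frac\Sigma{\kappa^2},\qquad \Psi=-\zeta-H\pi,\qquad \Theta=\tau+\pi,\qquad \Delta=d-3\zeta+3H\tau,\qquad Y=M^2b(3Z+\Sigma).$$

Here $\Psi$ is the Newtonian-gauge potential and $\Delta$ is the comoving density contrast. The five Euler–Lagrange equations are

$$2M^2Z+Y+\rho\tau=0,\qquad 2\Psi=\beta n-\frac{\rho\Delta}{M^2\kappa^2},\qquad \dot\pi=\Psi-n,\qquad \dot\Theta=\Psi,\qquad \dot d=-\kappa^2\Theta . \tag{22}$$

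The first equation and the definition of $Y$ give $Y=\nu\left(\tfrac23M^2\kappa^2\pi-\rho\tau\right)$. It follows that

$$\dot\Delta=-\kappa^2\Theta-3Z+3\dot H\tau=-\kappa^2(\Theta-\nu\pi).$$

Now apply $\partial_t+H$ to the second equation and use $\dot\Psi+H\Psi=-Z-\dot H\pi$. The result is $(\partial_t+H)(\beta n)=Y/M^2$.

Let $W=a\beta n$, $D=\Delta/k^2$ and $\sigma=\rho a^3/M^2$, which is constant. With a prime for the conformal-time derivative, we obtain the exact system

$$\begin{aligned}W'&=\tfrac23\nu k^2\pi-\frac{\nu\sigma}a(\Theta-\pi),&\qquad \pi'&=-\frac{3W}{2\nu}-\frac{\sigma D}2,\\ \Theta'&=\frac W2-\frac{\sigma D}2,& D'&=-\frac{\Theta-\nu\pi}a .\end{aligned} \tag{23}$$

The combination $\tilde\Theta=\Theta+\nu\pi/3$ removes $W$ from the third equation:

$$\tilde\Theta'=-\left(1+\frac\nu3\right)\frac{\sigma D}2+\frac{\nu'\pi}3 .$$

Measuring $k$ in a fixed unit, define

$$\mathcal N=\frac3{2\nu}|W|^2+(1+k^2)\left(\frac{2\nu}3|\pi|^2+|\tilde\Theta|^2+|D|^2\right). \tag{24}$$

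In $\mathcal N'$ the two terms proportional to $k^2\,{\rm Re}(W^*\pi)$ cancel. Every other term is bounded by a $k$-independent multiple of $(1+|\nu'|)\mathcal N$. Monotonicity gives $\int|\nu'|\,d\eta<1$, and the conformal interval is finite. Grönwall's inequality therefore bounds $\mathcal N$ uniformly in $k$ and $t$.

The transverse part of $u_\mu$ decouples from the metric and obeys

$$(\beta w')'+\left(\beta k^2+\frac{\nu\sigma}a\right)w=0 .$$

The mass term comes from integrating $U_\theta\,\theta$ by parts, with $\dot U_\theta=\nu\rho$. The same argument bounds $\beta\left[|w'|^2+(1+k^2)|w|^2\right]$. Dust vorticity and the vector metric perturbation decay as in GR. Tensor modes obey $h''+2(a'/a)h'+k^2h=0$, so $|h'|^2+k^2|h|^2$ does not increase.

**Theorem 3.** *For $M^2<1-\gamma$ and dust, there is a constant $C$, independent of $k$, such that $\mathcal N(t)\le C\,\mathcal N(t_1)$ for all $t\ge t_1$. The corresponding bounds hold for the vector and tensor modes. In particular, each Fourier mode of $\Delta$ stays bounded, and $\Psi=(W-\sigma D)/2a$ decays.*

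## VI. Conclusion

We have found the optimal condition for FHDE with the Hubble cutoff to arise, for arbitrary matter, from a stable non-degenerate two-derivative theory. The inequality $G_T\ge G/(1-\gamma\Omega_{de})$ is necessary for any field content, and the strict inequality is sufficient. The explicit reconstruction has the same Friedmann equation as the $f(Q)$ model of Ref. [7]. It extends that model's homogeneous stability test to a proof of linear stability at every wavelength.

Stability has an observational cost. The action (6) has a Newton constant well above its cosmological one, and at the published best fit it conflicts with nucleosynthesis. Theorem 1 shows that no theory in the class avoids the enhanced tensor coupling. A viable realisation must therefore give up (A1), leave the two-derivative class, screen the enhancement in the laboratory, or hold the holographic law only for special matter.

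The limiting case $G_T=G_H$ is not decided here. We have not treated nonlinear stability, degenerate higher-order theories or extra dimensions. The known results for bigravity and DGP gravity [10,13] follow the pattern of Eq. (16), which suggests that the bound extends to them.

## References

[1] A. G. Riess et al., Astron. J. **116**, 1009 (1998); S. Perlmutter et al., Astrophys. J. **517**, 565 (1999).

[2] M. Li, Phys. Lett. B **603**, 1 (2004).

[3] O. Trivedi, A. Bidlan and P. Moniz, Phys. Lett. B **858**, 139074 (2024).

[4] G. Dvali and M. S. Turner, arXiv:astro-ph/0301510.

[5] A. Bidlan, P. Moniz and O. Trivedi, Eur. Phys. J. C **85**, 520 (2025).

[6] "Study of Fractional Holographic $f(R)$ Gravity," arXiv:2612.14677.

[7] R. Mazumdar, K. Malakar and K. Bhuyan, "Fractional Holographic Dark Energy Driven Reconstruction of $f(Q)$ Gravity and its Cosmological Implications," arXiv preprint (December 2025).

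[8] D. A. Gomes, J. Beltrán Jiménez, A. Jiménez Cano and T. S. Koivisto, Phys. Rev. Lett. **132**, 141401 (2024).

[9] J. Beltrán Jiménez, A. Jiménez Cano and T. S. Koivisto, arXiv:2606.30036.

[10] K. Koyama, Phys. Rev. D **72**, 123511 (2005).

[11] R. Kimura and K. Yamamoto, JCAP **04**, 025 (2011).

[12] S. Tsujikawa, arXiv:2508.17231.

[13] F. Könnig, Phys. Rev. D **91**, 104019 (2015).

[14] S. M. Carroll and E. A. Lim, Phys. Rev. D **70**, 123525 (2004).

[15] S. Tsujikawa, arXiv:1505.02459; L. Amendola, M. Kunz, I. D. Saltas and I. Sawicki, arXiv:1711.04825.

[16] G. Dvali, S. Folkerts and C. Germani, arXiv:1006.0984.

[17] N. Afshordi, D. J. H. Chung, M. Doran and G. Geshnizjani, Phys. Rev. D **75**, 123509 (2007).

[18] A. De Felice, B. Gumjudpai, S. Tsujikawa and J. Zidich, arXiv:2611.17374.

[19] J. Beltrán Jiménez, L. Heisenberg and T. Koivisto, Phys. Rev. D **98**, 044048 (2018).

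[20] T. G. Zlosnik, P. G. Ferreira and G. D. Starkman, arXiv:astro-ph/0607411; see also R. A. Battye, F. Pace and D. Trinh, arXiv:1707.06508.

[21] T. Jacobson and D. Mattingly, Phys. Rev. D **70**, 024003 (2004).

[22] J. Alvey, N. Sabti, M. Escudero and M. Fairbairn, Eur. Phys. J. C **80**, 148 (2020).
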